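\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\diag}{diag}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\hj}{\hat\jmath}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\large\bf Absence of bubble divergences in the simplicial Lorentzian EPRL model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}\noindent
We consider the Lorentzian EPRL spinfoam model of four-dimensional quantum gravity, with its standard weights and no cosmological constant. Its amplitudes are sums over unbounded spins, which have been expected to diverge on 2-complexes containing bubbles. We prove that these sums converge on every foam dual to a simplicial triangulation, for all boundary spin networks and all values of the Immirzi parameter, and that they are bounded exponentially in the number of 4-simplices. More generally, a divergence can occur only if the foam has a loop or a multiple edge. We then treat the basic foam with multiple edges, the self-energy. With a spin cutoff $\Lambda$, its amplitude is at most $\Lambda$ times a power of $\log\Lambda$, and for vanishing external spins it is at least a constant times $\Lambda$. The divergence is therefore linear, as numerical work had suggested. The proofs rest on operator bounds for the vertex amplitude that are uniform in all ten spins.
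\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spinfoam approach to quantum gravity replaces the integral over spacetime metrics by amplitudes attached to oriented cell 2-complexes, or \emph{foams}. In four dimensions, the most studied proposal is the Lorentzian model of Engle, Pereira, Rovelli and Livine (EPRL) \cite{EPRL}, which is closely related to that of Freidel and Krasnov \cite{FK}. Its amplitude on a given foam is a sum over one spin per face. When some faces form a closed surface, a \emph{bubble}, the boundary data do not bound their spins, and the sum has infinitely many terms \cite{PR}. Whether it converges has been an open question since the model was introduced.

The corresponding question is well understood for the flat model, from which the EPRL model is obtained by imposing simplicity constraints. There the divergences reflect a residual gauge symmetry \cite{FL}. Bonzom and Smerlak showed that, away from singular flat connections, their degree is a twisted Betti number of the foam \cite{BS,BS2}. They ended \cite{BS} by pointing to the non-flat models as the next target. Their method does not apply to these directly, since the amplitude is no longer an integral over flat connections.

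Finiteness theorems are known for other models. The Barrett--Crane model is finite on non-degenerate triangulations if one chooses an edge weight that decays with the spins \cite{Perez,CPR}, and quantum group versions of the EPRL model are finite \cite{FM,Han}. For the Lorentzian EPRL model itself, the vertex amplitude is finite at fixed spins \cite{EP,Kam}. Mikovi\'c and Vojinovi\'c \cite{MV} argued that the sum over spins converges once each vertex amplitude is divided by $\prod_f(2j_f+1)^p$ with $p>2$. They left open the actual model, $p=0$.

Most other work concerns particular foams, or Riemannian versions of the model \cite{PRS,KMRTV,Chen}. For the Lorentzian self-energy with a spin cutoff $\Lambda$, Riello \cite{Riello} found that non-degenerate geometries contribute $\log\Lambda$, and Don\`a \cite{Dona} obtained the upper estimate $\Lambda^9$. Later computations indicated a linear growth \cite{FGV,DFW}. For the foam of the 1--5 Pachner move, Don\`a and Frisoni \cite{DF} found unexpected Monte Carlo evidence of convergence, and asked for an analytic explanation.

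In this paper we prove that the Lorentzian EPRL amplitude, with the standard face weight $2j+1$ \cite{BRR}, is finite on \emph{every} simplicial triangulation (Theorem \ref{thm:finite}). The cutoff can be removed with an error $O(\Lambda^{-1/20})$, and the limit is bounded by $C^V$, where $V$ is the number of 4-simplices. The only property of the triangulation that we use is that its dual graph has no loop and no multiple edge. This hypothesis cannot be dropped. We prove that the self-energy is $O(\Lambda\log^C\Lambda)$ for all external data, and that it is at least $c\Lambda$ for vanishing external spins (Theorem \ref{thm:melon}).

The large-spin asymptotics of the vertex \cite{Barrett} cannot give such results, because it is not uniform near degenerate geometries or when the spins have different sizes. We use exact inequalities instead. The starting point is that a boost of small rapidity $\eta$ transmits only about $\eta^{-2}$ of the $2j+1$ states of spin $j$, however large $j$ is. Schur's lemma turns this into decay of the vertex, viewed as an operator from some of its tetrahedra to the others. An ordering of the vertices writes the amplitude as a product of such operators, and we take the geometric mean of the resulting bounds over all orderings. Two of the tools are familiar: spanning trees are used to bound Lorentzian spin networks in \cite{BB,EP,Kam}, and the slicing into scales comes from constructive field theory \cite{Riv}.

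The plan is the following. Sec.~\ref{sec:model} defines the model and estimates its boost kernel. Sec.~\ref{sec:finite} proves finiteness, and sec.~\ref{sec:melon} treats the self-energy. We conclude in sec.~\ref{sec:conclusion}. Two lemmas on angular momentum, needed only for the self-energy, are proved in the Appendix.

\section{The EPRL model and its boost kernel}\label{sec:model}

This section fixes the definitions and establishes the one estimate on representations of the Lorentz group that we shall need.

\subsection{Foams and amplitudes}

Let $G=\mathrm{SL}(2,\mathbb C)$ and $U=\mathrm{SU}(2)$. Every $g\in G$ can be written $u\,a_\eta\,u'$, with $u,u'\in U$, $a_\eta=\diag(e^{\eta/2},e^{-\eta/2})$ and $\eta\ge0$. We use the Haar measure $dg=\sinh^2\eta\,d\eta\,du\,du'$. The rapidity $\eta$ of $g_a^{-1}g_b$ is the distance $\eta_{ab}$ between the points $x_a=g_aU$ and $x_b=g_bU$ of hyperbolic space $G/U$.

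Let $\calH_j$ be the spin-$j$ representation of $U$, of dimension $d_j=2j+1$. Given a real number $\rho_j$, the principal series representation $\pi_j$ acts by $\pi_j(g)f(z)=f(zg)$ on the functions on $\mathbb C^2\setminus\{0\}$ such that
\begin{equation}
f(\lambda z)=\lambda^{2j}|\lambda|^{-2j-2+2i\rho_j}f(z),\qquad \lambda\in\mathbb C^*.
\end{equation}
It is unitary for the $L^2$ norm on the unit sphere. The functions $P(z)|z|^{-2j-2+2i\rho_j}$, with $P$ a homogeneous polynomial of degree $2j$, form a copy of $\calH_j$. Writing $Y_j$ for its isometric inclusion, we define the \emph{boost kernel}
\begin{equation}
K_j(g)=Y_j^*\,\pi_j(g)\,Y_j\ \in\ \mathrm{End}(\calH_j).
\end{equation}
It satisfies $\|K_j(g)\|\le1$, $K_j(ugu')=uK_j(g)u'$ and $K_j(g^{-1})=K_j(g)^*$. The EPRL model with Immirzi parameter $\gamma$ has $\rho_j=\gamma j$ or $\rho_j=\gamma(j+1)$, depending on conventions. All our upper bounds hold uniformly for arbitrary real $\rho_j$.

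Our foams are finite and of the following type. At each of the $V$ \emph{bulk vertices} five half-edges meet, and each pair of them spans exactly one corner of a face. A bulk vertex is thus described by the complete graph with five \emph{nodes} (the half-edges) and ten \emph{links} (the corners), each link being oriented by its face. An edge may also end on a \emph{boundary vertex}, which meets no other edge. A face is \emph{internal} if its edges form a closed chain, and \emph{external} if they run between two boundary vertices. Its length $\ell_f$ is the number of its corners at bulk vertices.

\begin{definition}
A foam is \emph{simple} if no edge joins a vertex to itself and no two edges join the same pair of vertices.
\end{definition}

The foam dual to a simplicial triangulation of a compact 4-manifold, with or without boundary, is simple, because two distinct 4-simplices share at most one tetrahedron. In a simple foam every internal face has $\ell_f\ge3$.

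Given spins $j_l$ on the ten links $l=(a\to b)$ of a vertex, the \emph{vertex amplitude} is the tensor
\begin{equation}\label{vertex}
A=\int_{G\backslash G^5}dg\ \bigotimes_{l=(a\to b)}K_{j_l}(g_a^{-1}g_b)\ \in\ \bigotimes_l\calH_{j_l}\otimes\calH_{j_l}^*.
\end{equation}
The integral is computed by setting any one $g_a$ equal to $1$. Since $G$ is unimodular, the four elements $g_a^{-1}g_b$ attached to the links of any spanning tree are coordinates on $G\backslash G^5$, in which the measure is the product Haar measure. Grouping the factors by nodes, $A$ belongs to $\bigotimes_a\mathcal V_a$, where $\mathcal V_a$ is a product of four spin spaces. It is $U$-invariant in each $\mathcal V_a$.

A boundary state $\psi$ consists of a spin for each external face and an intertwiner of norm one for each boundary vertex. The amplitude with cutoff $\Lambda$ is
\begin{equation}\label{amplitude}
\calZ_\Lambda(\Gamma,\psi)=\sum_{j_f\le\Lambda}\ \prod_{f\ \mathrm{internal}}d_{j_f}\ \Big\langle\psi\otimes\bigotimes_vA_v\Big\rangle_\Gamma,
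\end{equation}
where the sum is over the spins of the internal faces and $\langle\cdot\rangle_\Gamma$ denotes contraction along all the edges. By invariance, contracting along an edge is the same as summing over an orthonormal basis of intertwiners. In the recoupling basis this gives the usual edge weight $2i+1$, so that \eqref{amplitude} is the standard model, as used for instance in \cite{DF}.

\subsection{The boost kernel}

The operator $K_j(a_\eta)$ is diagonal in the basis $|m\rangle$ of weight vectors. We call its entries $\kappa_m(\eta)$. Their moduli are the singular values of $K_j(g)$.

\begin{lemma}\label{lem:kernel}
Let $\eta>0$, $\sigma=\sinh(\eta/2)$ and $\lambda=\frac14\min(1,\sigma^2)$. For all $j\ge\frac12$ and all real $\rho_j$,
\begin{equation}
\sum_{m=-j}^j(1+\lambda)^{j-|m|}\,|\kappa_m(\eta)|\le\frac{8}{\sigma^2}.
\end{equation}
For $j=0$ one has $|K_0(a_\eta)|\le\eta/\sinh\eta$, and $K_0(a_\eta)=\eta/\sinh\eta$ if $\rho_0=0$.
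\end{lemma}

\begin{proof}
The vector $|m\rangle$ corresponds to the monomial $z_0^{j+m}z_1^{j-m}$, and $t=|z_0|^2$ is uniformly distributed on the unit sphere. With $B_m(t)=d_j\binom{2j}{j+m}t^{j+m}(1-t)^{j-m}$, this gives
\begin{equation}
\kappa_m(\eta)=e^{m\eta}\int_0^1B_m(t)\,\big(te^{\eta}+(1-t)e^{-\eta}\big)^{-j-1+i\rho_j}\,dt.
\end{equation}
The case $j=0$ follows. In general, put $q=te^{\eta/2}+(1-t)e^{-\eta/2}$ and $x=te^{\eta/2}/q$. Then
\[
e^{m\eta}B_m(t)\,dt=q^{2j+2}B_m(x)\,dx,\qquad te^\eta+(1-t)e^{-\eta}=q^2\big(1+4\sigma^2x(1-x)\big).
\]
With $y=\min(x,1-x)$ we have $4x(1-x)\ge2y$, and therefore
\begin{equation}
|\kappa_m(\eta)|\le\int_0^1B_m(x)\,(1+2\sigma^2y)^{-j-1}\,dx.
\end{equation}
Since $j-|m|\le j\pm m$, the binomial theorem gives $\sum_m(1+\lambda)^{j-|m|}B_m(x)\le d_j(1+\lambda y)^{2j}$. Moreover $\lambda y\le\frac18$, so $(1+\lambda y)^4\le1+5\lambda y\le1+2\sigma^2y$. The sum in the lemma is thus at most
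\[
2d_j\int_0^\infty(1+2\sigma^2y)^{-j/2-1}\,dy=\frac{2d_j}{j\sigma^2}\le\frac8{\sigma^2}.\qedhere
\]
\end{proof}

\subsection{Shells}

We divide $G$, up to a null set, into \emph{shells} $S_n$, $n\in\mathbb Z$, and attach three numbers to each of them:
\begin{equation}\label{shells}
\begin{array}{lllll}
n\le0:\quad&S_n=\{2^{n-1}\le\eta<2^n\},\quad&\nu_n=C_0,&N_n=4^{-n},\quad&W_n=8^n,\\[2pt]
n\ge1:&S_n=\{n\le\eta<n+1\},&\nu_n=C_0\,ne^{-n},\quad&N_n=1,&W_n=e^{2n}.
\end{array}
\end{equation}
The volume of $S_n$ is at most $W_n$. By Lemma \ref{lem:kernel}, there are absolute constants $C_0$ and $c>0$ such that, for all $j$ and all $g\in S_n$,
\begin{equation}\label{kernelbounds}
\|K_j(g)\|\le\nu_n,\qquad\Tr|K_j(g)|\le\nu_nN_n,\qquad|\kappa_m(\eta)|\le\nu_nN_n\,e^{-c(j-|m|)/N_n}.
\end{equation}
Here $|K|=(K^*K)^{1/2}$. The essential point is that $N_n$ does not depend on $j$.

As a first application, prescribe a shell for each of the ten links of a vertex. The corresponding subset of $G\backslash G^5$ has measure at most $\prod_{l\in T}W_{n_l}$, for any spanning tree $T$. Each link belongs to two fifths of the spanning trees, so the measure is at most $\prod_lW_{n_l}^{2/5}$. Since
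\begin{equation}\label{integrable}
\nu_nW_n^{2/5}=O(e^{-c|n|}),
\end{equation}
the integral \eqref{vertex} converges absolutely, as is known \cite{EP,Kam}. It may therefore be split into shells.

\section{Finiteness on simple foams}\label{sec:finite}

We now bound the vertex as an operator, compose these operators along an ordering of the foam, and average over the orderings.

\subsection{The vertex as an operator}

For each link $l$ of a vertex, fix a shell $S_l$ with constants $\nu_l,N_l,W_l$. Fix also a number $D_l$, a set $J_l$ of spins with $D_l\le d_j<2D_l$, and coefficients $c_l(j)$ of modulus at most one. Define
\begin{equation}
k_l(g)=\nu_l^{-1}\,1_{S_l}(g)\bigoplus_{j\in J_l}c_l(j)K_j(g)\ \in\ E_l=\bigoplus_{j\in J_l}\calH_j\otimes\calH_j^*,
\end{equation}
and let $\hat A=\int dg\,\bigotimes_lk_l(g_a^{-1}g_b)$.

Regarded as a vector of $E_l$, $k_l$ satisfies the operator inequalities
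\begin{equation}\label{schur2}
|k_l(g)\rangle\langle k_l(g)|\le|J_l|N_l,\qquad\int_Gdg\ |k_l(g)\rangle\langle k_l(g)|\le\frac{W_lN_l}{D_l^2}.
\end{equation}
Indeed, each block of $k_l$ has squared Hilbert--Schmidt norm at most $N_l$, by \eqref{kernelbounds}. The integral commutes with $U\times U$, and $E_l$ is a sum of inequivalent irreducible representations of that group, of dimensions $d_j^2$. So the integral is block diagonal and scalar on each block, and taking the trace of a block gives the bound. Note that the second inequality has no factor $|J_l|$: the sum over the spin costs nothing.

If $J_l$ is a single spin, we can also regard $k_l$ as an operator from either end of the link to the other. Schur's lemma for $U$ then gives
\begin{equation}\label{schur1}
|k_l(g)|\le1,\qquad\int_Gdg\ |k_l(g)|\le\frac{W_lN_l}{D_l},
\end{equation}
and likewise for $|k_l^*|$.

Split the five nodes into two non-empty sets $I$ and $O$. Call a link \emph{crossing} if it joins $I$ to $O$, and suppose that $J_l$ is a single spin for each crossing link. Let $\mathcal E_I$ be the tensor product of the spaces $E_l$ for $l\subset I$ and of the spin spaces at the $I$-ends of the crossing links. Define $\mathcal E_O$ similarly. Identifying $\mathcal E_I$ with its dual, we view $\hat A$ as an operator $\mathcal E_I\to\mathcal E_O$.

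\begin{definition}
An \emph{$I$-tree} is a spanning tree of the five nodes made of a spanning tree of $I$ and of one crossing link at each node of $O$. An \emph{$O$-tree} is defined by exchanging $I$ and $O$.
\end{definition}

\begin{proposition}\label{prop:vertex}
For any $I$-tree $T_I$ and any $O$-tree $T_O$, the operator norm of $\hat A$ satisfies $\|\hat A\|^2\le X(T_I)X(T_O)$, where
\begin{equation}\label{X}
X(T_I)=\prod_{\substack{l\in T_I\\ l\subset I}}\frac{W_lN_l}{D_l^2}\ \prod_{\substack{l\in T_I\\ l\ \mathrm{crossing}}}\frac{W_lN_l}{D_l}\ \prod_{\substack{l\notin T_I\\ l\subset I}}|J_l|N_l,
\end{equation}
and $X(T_O)$ is defined symmetrically.
\end{proposition}

\begin{proof}
Let $\Psi\in\mathcal E_I$ and $\Phi\in\mathcal E_O$. At fixed $g$, contract $\Psi$ with the vectors $k_l$ for $l\subset I$, and $\Phi$ with those for $l\subset O$. The results are paired through the operator $k=\bigotimes_{l\ \mathrm{crossing}}k_l$. By polar decomposition, $|\langle\varphi,k\chi\rangle|^2\le\langle\chi,|k|\chi\rangle\langle\varphi,|k^*|\varphi\rangle$ for all vectors $\chi$ and $\varphi$. The Cauchy--Schwarz inequality in $g$ then gives
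\begin{equation}\label{CS}
|\langle\Phi,\hat A\Psi\rangle|^2\le\int dg\,\langle\Psi,P_I(g)\Psi\rangle\ \int dg\,\langle\Phi,P_O(g)\Phi\rangle,
\end{equation}
where
\[
P_I=\bigotimes_{l\subset I}|k_l\rangle\langle k_l|\otimes\bigotimes_{l\ \mathrm{crossing}}|k_l|,\qquad
P_O=\bigotimes_{l\subset O}|k_l\rangle\langle k_l|\otimes\bigotimes_{l\ \mathrm{crossing}}|k_l^*|.
\]
All the factors of $P_I$ are positive operators. Bound those outside $T_I$ by the first inequalities in \eqref{schur2} and \eqref{schur1}. The four remaining factors depend on four independent Haar variables, and can be integrated with the second inequalities. This gives $\int dg\,P_I\le X(T_I)$. The same argument applies to $P_O$.
\end{proof}

We also need the norm of $\hat A$ as a vector, which corresponds to $I=\emptyset$. Choose a \emph{special} node $a$, and fix the spins of its four links. The tensor $\hat A$ is invariant in $\mathcal V_a$. Its squared norm is therefore at most $\dim\Inv\mathcal V_a$ times its squared operator norm for the splitting $I=\{a\}$. Now $\dim\Inv\mathcal V_a\le\min_{l\ni a}d_{j_l}\le2\prod_{l\ni a}D_l^{1/4}$. Summing over the four spins, we obtain
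\begin{equation}\label{extremal}
\|\hat A\|_{\mathrm{vector}}^2\le2\,X(T_I)X(T_O)\prod_{l\ni a}|J_l|\,D_l^{1/4},\qquad I=\{a\}.
\end{equation}

\subsection{Ordering the foam}

Let $\Gamma$ be simple. Call an internal face \emph{short} if it has length three. A short face passes through three distinct vertices.

We split the amplitude into pieces. For each short face, choose $D_f\in\{1,2,4,\dots\}$ and let $J_f=\{j:D_f\le d_j<2D_f\}$, so that $|J_f|=D_f$. For every other face, choose a single spin $j_f$ (the prescribed one if $f$ is external), and put $J_f=\{j_f\}$ and $D_f=d_{j_f}$. For each corner $l$ of the foam, choose a shell $S_{n_l}$. Given coefficients $|c_f(j)|\le1$, set
\begin{equation}\label{piece}
z(\mathbf J,\mathbf n)=\sum_{j_f\in J_f}\ \prod_{f\ \mathrm{internal}}c_f(j_f)\ \Big\langle\psi\otimes\bigotimes_vA_{v,\mathbf n}\Big\rangle_\Gamma,
\end{equation}
where $A_{v,\mathbf n}$ is the integral \eqref{vertex} restricted to the chosen shells.

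Now choose a total order on all the vertices, bulk and boundary. After the first $t$ vertices, call an edge or a short face \emph{open} if some of its vertices have been passed and some have not. Define
\begin{equation}
\mathcal K_t=\bigoplus_{(j_f\in J_f),\ f\ \text{short and open}}\ \ \bigotimes_{e\ \text{open}}\mathcal V_e,
\end{equation}
where $\mathcal V_e$ is the product of the four spin spaces carried by the edge $e$. The first and last of these spaces are $\mathbb C$. Up to the factor $\prod_l\nu_{n_l}$, the number \eqref{piece} is a product of operators $\mathcal K_{t-1}\to\mathcal K_t$, one for each vertex. A boundary vertex creates or contracts a unit vector, so its operator has norm one.

At a bulk vertex $v$, let $I$ be the set of nodes leading to earlier vertices, and $O$ the set of those leading to later ones. The operator of $v$ acts as follows.
\begin{itemize}
\item If $v$ is the first vertex of a short face $f$, the corresponding link $l$ lies in $O$. The operator creates the spin $j_f$, with coefficient $c_f(j_f)$, in the factor $E_l$ with $J_l=J_f$.
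\item If $v$ is the last vertex of $f$, then $l$ lies in $I$. Just before $v$, the only open edges of $f$ are the two that form this corner. The spin $j_f$ thus occurs only in the factor $E_l$ with $J_l=J_f$, where it is summed.
\item The spins of all the other open short faces are preserved. At fixed values of these spins, every remaining link of $v$ carries a single spin.
\end{itemize}
The coefficients of the other faces are constants of modulus at most one. Apart from them, the operator of $v$ is a direct sum of operators $\hat A\otimes\mathrm{id}$, with $\hat A$ as in the previous subsection and $D_l=D_f$ for each link $l$ of a face $f$.

If $I$ and $O$ are both non-empty we apply Proposition \ref{prop:vertex}. Otherwise we call $v$ \emph{extremal}, move a special node to the empty side, and apply \eqref{extremal}. In both cases, the squared norm of the operator of $v$ is at most
\begin{equation}\label{monomial}
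2\prod_{l\ \mathrm{at}\ v}(W_lN_l)^{e_1(l)}\,N_l^{e_2(l)}\,D_l^{-e_3(l)}\,|J_l|^{e_4(l)},
\end{equation}
with the following exponents.
\begin{center}
\begin{tabular}{l|cccc}
&\ $e_1$\ &\ $e_2$\ &\ $e_3$\ &\ $e_4$\ \\ \hline
non-crossing link in one of the trees&1&0&2&0\\
non-crossing link in neither tree&0&1&0&1\\
crossing link in $r$ of the two trees\ &$r$&0&$r$&1
\end{tabular}
\end{center}
At an extremal vertex, $e_3$ is lowered by $\frac14$ on the four links of the special node.

The two trees contain three non-crossing links in all, and five crossing links counted with multiplicity. Hence $\sum_le_1=8$, and $\sum_le_3$ equals $11$, or $10$ if $v$ is extremal. The sum $\sum_le_2$ equals $3$ if the nodes are split as $1+4$, and $1$ if they are split as $2+3$.

\subsection{Averaging over the orders}

Each choice of order, special nodes and trees gives an upper bound for the same number $|z(\mathbf J,\mathbf n)|$. The geometric mean of these bounds is again an upper bound, so we may replace the exponents in \eqref{monomial} by their averages. We choose the order uniformly at random, and then the special nodes and the trees uniformly at random.

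This is where simplicity is used. The five neighbours of a bulk vertex $v$ are distinct from each other and from $v$. The number $k$ of later neighbours is therefore uniform on $\{0,\dots,5\}$, and the law of the choices at $v$ is invariant under permutations of the nodes. The vertex is extremal with probability $\frac13$, and its nodes are split as $1+4$ with probability $\frac23$. For each of the ten links, we get
\begin{equation}\label{averages}
\overline{e_1}=\frac45,\qquad\overline{e_2}=\frac1{10}\Big(\frac23\cdot3+\frac13\Big)=\frac7{30},\qquad\overline{e_3}=\frac1{10}\Big(11-\frac13\Big)=\frac{16}{15}.
\end{equation}

The factor $|J_l|$ differs from one only at the first and last vertices of a short face $f$, where it equals $D_f$. Condition on $v$ being the first vertex of $f$. This means that the two neighbours of $v$ along $f$ are later than $v$, so $k$ now has law $\binom k2/20$. A uniform spanning tree on $k$ nodes contains a given link with probability $2/k$. For $k=5$ the link must also avoid the special node, and the probability is $\frac35\cdot\frac12$. The link of $f$ thus has $e_4=0$ with probability
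\begin{equation}
\frac1{20}\Big(1\cdot1+3\cdot\frac23+6\cdot\frac12+10\cdot\frac3{10}\Big)=\frac9{20}.
\end{equation}
Reversing the order gives the same probability at the last vertex. After taking the square root of \eqref{monomial}, the two vertices together contribute $D_f^{11/20}$.

Collecting these results, we have
\begin{equation}\label{main}
|z(\mathbf J,\mathbf n)|\le2^{V/2}\prod_{\text{corners}\ l}s_{n_l}\ \prod_fD_f^{-8\ell_f/15}\prod_{f\ \mathrm{short}}D_f^{11/20},\qquad s_n=\nu_nW_n^{2/5}N_n^{31/60}.
\end{equation}
By \eqref{shells}, $s_n=C_02^{n/6}$ for $n\le0$ and $s_n=C_0ne^{-n/5}$ for $n\ge1$. The sum over all the shells therefore costs a factor $C^V$.

\subsection{Summing over the spins}

Insert in the amplitude any regulator $\prod_f\chi_f(j_f)$ with $|\chi_f|\le1$. On $J_f$ we can write $d_j\chi_f(j)=2D_f\,c_f(j)$ with $|c_f|\le1$. By \eqref{main}, the piece labelled by $\mathbf J$ is then bounded, uniformly in the regulator, by a product over faces.
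\begin{itemize}
\item A short face contributes $2D_f^{1+11/20-8/5}=2D_f^{-1/20}$. This is summable, because $D_f$ runs over the powers of two.
\item An internal face with $\ell_f\ge4$ contributes $2d_{j_f}^{1-8\ell_f/15}\le2d_{j_f}^{-17/15}$, which is summable over $j_f$.
\item An external face contributes $d_{j_f}^{-8\ell_f/15}$.
\end{itemize}
There are at most $10V/3$ internal faces, so the sum of these bounds is at most $C^V$ times the external factors. Each piece contains finitely many spins. By dominated convergence, the amplitude therefore has a limit when the $\chi_f$ tend to one pointwise, and this limit does not depend on the regulator.

The sharp cutoff $j_f\le\Lambda$ affects only pieces in which some $D_f$ exceeds $\Lambda$, and these add up to at most $C^V\Lambda^{-1/20}$. If there is no short face, each piece is a single term of \eqref{amplitude}. Finally, replacing the weight $d_j$ by $d_j^{\mu}$ simply multiplies the above contributions by $O(D_f^{\mu-1})$. We have established the following.

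\begin{theorem}\label{thm:finite}
Let $\Gamma$ be a simple foam with $V$ bulk vertices, for instance the dual of a simplicial triangulation of a compact 4-manifold. For every boundary state $\psi$ and every value of the Immirzi parameter, the Lorentzian EPRL amplitude $\calZ(\Gamma,\psi)=\lim_{\Lambda\to\infty}\calZ_\Lambda(\Gamma,\psi)$ exists. There is an absolute constant $C$ such that, for $\Lambda\ge1$,
\begin{equation}
|\calZ(\Gamma,\psi)|\le C^V\prod_{f\ \mathrm{external}}d_{j_f}^{-8\ell_f/15},\qquad|\calZ(\Gamma,\psi)-\calZ_\Lambda(\Gamma,\psi)|\le C^V\Lambda^{-1/20}.
\end{equation}
The heat kernel regulator $\prod_fe^{-\tau j_f(j_f+1)}$ gives the same limit as $\tau\to0$. If no internal face has length three, the sum over spins converges absolutely. The convergence statements remain true for any face weights $O(d_j^{\mu_f})$, provided that $\mu_f<\frac{21}{20}$ when $\ell_f=3$, and $\mu_f<\frac8{15}\ell_f-1$ when $\ell_f\ge4$.
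\end{theorem}

In particular, the foam of the 1--5 Pachner move has a finite amplitude, which proves the behaviour observed in \cite{DF}. In the flat $\mathrm{SU}(2)$ model the same foam diverges like $\Lambda^{12}$.

\section{The self-energy}\label{sec:melon}

We turn to the basic foam that is not simple. The \emph{self-energy}, or melon, has two bulk vertices joined by four edges, which we attach to the nodes $1,\dots,4$. The node $5$ of each vertex leads to the boundary. There are six internal faces of length two, with spins $j_{ab}$ for $1\le a<b\le4$, and four external faces, with fixed spins $j_{a5}$.

Each face crosses the two vertices in opposite directions, and $K_j(g^{-1})=K_j(g)^*$. The amplitude is therefore a positive Hermitian form in the boundary intertwiner $\iota$, given by
\begin{equation}
\calM_\Lambda(\iota)=\sum_{j_{ab}\le\Lambda}\ \prod_{a<b\le4}d_{j_{ab}}\ \|A(j;\iota)\|^2,
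\end{equation}
where $A(j;\iota)$ is the tensor \eqref{vertex} contracted with $\iota$ at the node $5$.

\begin{theorem}\label{thm:melon}
\leavevmode
\begin{enumerate}
\item For any external spins and any unit intertwiner $\iota$, there is a constant $C$ such that $\calM_\Lambda(\iota)\le C\Lambda(\log\Lambda)^C$ for all $\Lambda\ge3$ and all real $\rho_j$.
\item If the external spins vanish and $\rho_j=\gamma j$, with $\gamma$ any real number, there is $c>0$ such that $\calM_\Lambda\ge c\Lambda$ for large $\Lambda$.
\end{enumerate}
In the second case, $\log\calM_\Lambda/\log\Lambda\to1$: the divergence degree of the self-energy is one.
\end{theorem}

In both parts we integrate over $g_5$ first. This leaves the six internal links, multiplied by a function $F(g_1,\dots,g_4)$ with values in the external spin spaces. It satisfies
\begin{equation}\label{F}
\|F\|\le C\,(1+\eta_{13}+\eta_{24})^5\,e^{-\eta_{13}-\eta_{24}},
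\end{equation}
and the same bound holds for the two other pairings of the four nodes.

To prove \eqref{F}, use $\|K_j\|\le C(1+\eta)e^{-\eta}$ and the Cauchy--Schwarz inequality. It is then enough to show that
\[
\int dx_5\,(1+\eta_{15})^2(1+\eta_{35})^2e^{-2\eta_{15}-2\eta_{35}}\le C(1+\eta_{13})^5e^{-2\eta_{13}}.
\]
Take cylindrical coordinates $(r,t)$ around the geodesic through $x_1$ and $x_3$. The volume element is at most $Ce^{2r}dr\,dt$, while $\eta_{15}=r+|t|+O(1)$ and $\eta_{35}=r+|t-\eta_{13}|+O(1)$. The inequality follows.

\subsection{Upper bound}

Let $p=\lceil\log^2\Lambda\rceil$, with $\Lambda$ large. We write $X\lesssim Y$ for $X\le Cp^CY$, and call \emph{negligible} a quantity which is $O(\Lambda^Ce^{-cp})$. Since the number of spin assignments is polynomial in $\Lambda$, negligible errors in $A(j;\iota)$ can be discarded.

\medskip\noindent\emph{Reductions.} By \eqref{integrable}, the shells with $|n_l|>p$ on some internal link give a negligible contribution. We may thus fix the six shells, at the cost of a power of $p$. We write $\eta_l$ for any rapidity in the shell $S_l$. At the same cost, we fix powers of two $D_l$ and $\Delta_a$ and restrict the sum to
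\begin{equation}
D_l\le d_{j_l}<2D_l,\qquad\Delta_a\le1+\min_\pm|j\pm j'\pm j''|<2\Delta_a,
\end{equation}
where $j,j',j''$ are the three internal spins at the node $a$. The number $\Delta_a$ measures how far the triangle with these sides is from being flat. We label the nodes so that
\begin{equation}\label{labels}
D_{12}D_{34}\ge D_{13}D_{24},\qquad D_{12}D_{34}\ge D_{14}D_{23},\qquad\Delta_1\Delta_2\le\Delta_3\Delta_4.
\end{equation}
Take $I=\{1,2\}$ and $O=\{3,4\}$, so that the crossing links are $13$, $14$, $23$ and $24$.

The intertwiner space at the node $a$ has dimension at most $d_{j_{a5}}$, which is fixed. Expand in orthonormal bases of these spaces and of the external spin spaces. It then suffices to bound $\sum_j\prod_lD_l\,|\mathcal A(j)|^2$ for
\begin{equation}
\mathcal A(j)=\int_{G\backslash G^4}dg\ F(g)\ \Big\langle\xi_1\otimes\xi_2\otimes\xi_3\otimes\xi_4,\ \bigotimes_l1_{S_l}K_{j_l}\Big\rangle.
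\end{equation}
Here $F$ is now a scalar function obeying \eqref{F}. The vector $\xi_a$ has norm at most one, depends only on the three internal spins at $a$, and has total spin $j_{a5}$ in the product of the corresponding spaces.

On each crossing link, set to zero the entries $\kappa_m$ with $j-|m|>pN_l$. This does nothing if $pN_l\ge j$, and otherwise the error is negligible by \eqref{kernelbounds}. At each end $a$ of the link, $k_l$ is now supported on the spectral projector
\[
\Pi_l(n)=\text{projector onto }\{|\vec J\cdot n|\ge j_l-pN_l\},
\]
where $n$ is the direction, in the frame $g_a$, of the geodesic to the other end. In particular $|k_l|$ and $|k_l^*|$ are bounded by these projectors. Put $\delta_l=(N_l/D_l)^{1/2}$. By Lemma \ref{lem:average} of the Appendix,
\begin{equation}\label{avg}
\int_{S^2}dn\ \Pi_l(n)\lesssim\delta_l^2,\qquad\int_{\text{great circle}}d\theta\ \Pi_l(n)\lesssim\delta_l.
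\end{equation}

\medskip\noindent\emph{Closure.} Let $\alpha_3$ be the angle at $x_3$ between the geodesics to $x_1$ and $x_2$, and put
\begin{equation}
s_3^2=\frac{D_{34}\,\Delta_3}{D_{13}D_{23}}.
\end{equation}
Suppose that $s_3\ge p\max(\delta_{13},\delta_{23})$. In $\xi_3$, the total spin of the links $13$ and $23$ differs from $j_{34}$ by at most $j_{35}$. By Lemma \ref{lem:closure}, the vector $(\Pi_{13}\otimes\Pi_{23})\xi_3$ is then negligible wherever $\sin\alpha_3<cs_3$, for a small constant $c$. So in this case we may restrict the integral to $\sin\alpha_3\ge cs_3$. We proceed in the same way at the other three nodes. These restrictions depend on the spins only through $D_l$ and $\Delta_a$.

Let $\chi_3$ be the indicator function of the restrictions on $x_3$, namely the two shells and the angle condition when it applies. Define
\begin{equation}
b_3=\sup_{g_1,g_2}\Big\|\int dx_3\ \chi_3\ \Pi_{13}(n_1)\otimes\Pi_{23}(n_2)\Big\|,
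\end{equation}
where $n_1$ and $n_2$ are the directions of $x_3$ as seen from $x_1$ and $x_2$. Put $h_l=\sup_{S_l}\sinh\eta$ and $r_l=h_l\delta_l$, so that $r_l\le Ce^{\eta_l}D_l^{-1/2}$. We claim that
\begin{equation}\label{tworay}
b_3\lesssim\frac{(r_{13}r_{23})^{3/2}}{s_3}\lesssim e^{\frac32(\eta_{13}+\eta_{23})}\,(D_{13}D_{23})^{-1/4}(D_{34}\Delta_3)^{-1/2}.
\end{equation}

Suppose first that the angle condition applies. Use polar coordinates at $x_1$, in which $dx_3\le h_{13}^2\,d\eta_{13}\,dn_1$. At fixed $n_1$, the direction $n_2$ moves monotonically along a great circle as $\eta_{13}$ increases, with angular speed $\sin\alpha_3/\sinh\eta_{23}\ge cs_3/h_{23}$. By \eqref{avg}, the integral of $\chi_3\Pi_{23}(n_2)$ over $\eta_{13}$ is $\lesssim r_{23}/s_3$. Integrating over $n_1$ gives $b_3\lesssim r_{13}^2r_{23}/s_3$. The same holds with $1$ and $2$ exchanged, and the geometric mean of the two bounds is \eqref{tworay}.

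Otherwise, we may assume that $s_3\le p\,\delta_{23}$. On any geodesic, the points whose distance to $x_2$ lies in the shell $S_{23}$ form a set of length at most $2h_{23}\lesssim r_{23}/s_3$. Polar coordinates at $x_1$, with $\Pi_{23}\le1$, give $b_3\lesssim r_{13}^2r_{23}/s_3$. Polar coordinates at $x_2$, with $\Pi_{13}\le1$, give $b_3\lesssim r_{23}^3/s_3$. The geometric mean with weights $\frac34$ and $\frac14$ is again \eqref{tworay}. The analogous quantities $b_1$, $b_2$ and $b_4$ obey the analogous bounds.

\medskip\noindent\emph{Summation.} Fix all the spins except $j_{34}$. We repeat the argument leading to \eqref{CS}, with $\Psi=\xi_1\otimes\xi_2$ and $\Phi=\sum_{j_{34}}\varphi(j_{34})\,\xi_3\otimes\xi_4$, where $\sum|\varphi|^2=1$. The terms of $\Phi$ are orthogonal, so $\|\Phi\|\le1$. We bound $F$ by its supremum, and keep $\chi_3\chi_4$ in $P_I$ and $\chi_1\chi_2$ in $P_O$. In $P_I$ we integrate first over $g_3$ and $g_4$, which gives $b_3b_4$, and then over $g_1^{-1}g_2$, using \eqref{schur2}. We treat $P_O$ symmetrically. Maximizing over $\varphi$, we find, up to a negligible error,
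\begin{equation}
\sum_{j_{34}}|\mathcal A(j)|^2\le\sup|F|^2\ \prod_l\nu_l^2\ \frac{W_{12}N_{12}}{D_{12}^2}\,\frac{W_{34}N_{34}}{D_{34}^2}\ b_1b_2b_3b_4.
\end{equation}
For the links $12$ and $34$ we have $\nu_l^2W_lN_l\lesssim1$. Let $\eta_\times$ be the sum of the four crossing rapidities. The $b_a$ produce a factor $e^{3\eta_\times}$, and the crossing $\nu_l^2$ a factor $\lesssim e^{-2\eta_\times}$. The product of \eqref{F} for the pairings $13|24$ and $14|23$ gives $\sup|F|^2\lesssim e^{-\eta_\times}$. The rapidities thus cancel. With $D_\times=D_{13}D_{14}D_{23}D_{24}$, we obtain
\begin{equation}
\sum_{j_{34}}|\mathcal A(j)|^2\lesssim(D_{12}D_{34})^{-3}\,D_\times^{-1/2}\,(\Delta_1\Delta_2\Delta_3\Delta_4)^{-1/2}.
\end{equation}

It remains to count the other five spins. Once $j_{12}$, $j_{13}$ and $j_{24}$ are chosen, there are $O(\Delta_1)$ values of $j_{14}$ and $O(\Delta_2)$ values of $j_{23}$. Using \eqref{labels}, we conclude that
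\begin{equation}
\sum_j\prod_lD_l\ |\mathcal A(j)|^2\lesssim\frac{D_\times^{1/2}\,D_{13}D_{24}}{D_{12}D_{34}^2}\Big(\frac{\Delta_1\Delta_2}{\Delta_3\Delta_4}\Big)^{1/2}\le D_{12}\le2\Lambda+1.
\end{equation}
This proves the first part of Theorem \ref{thm:melon}.

\subsection{Lower bound}

Assume now that the external spins vanish and that $\rho_j=\gamma j$. Then $K_0=\eta/\sinh\eta$, so $F$ is a positive, continuous and symmetric function of $x_1,\dots,x_4$. All the terms of $\calM_\Lambda$ are non-negative, and we keep only those for which the four triangles of spins are flat.

The norm $\|A\|$ does not depend on the orientations of the links. Indeed $K_j(g^{-1})^T=wK_j(g)w^{-1}$, where $w\in U$ is the Weyl element, as one sees on writing $g=ua_\eta u'$. We choose the orientations $1\to2\to3\to4\to1$, $1\to3$ and $2\to4$, and take
\begin{equation}\label{flow}
j_{12}=j_{23}+j_{24},\qquad j_{34}=j_{23}+j_{13},\qquad j_{41}=j_{23}+j_{13}+j_{24}.
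\end{equation}
At each node, the incoming and outgoing spins then have the same sum.

We shall find $\hj_{23},\hj_{13},\hj_{24}>0$, of sum less than one, such that $\Lambda^4\|A\|$ has a positive limit whenever $\Lambda\to\infty$ and $j_l/\Lambda\to\hj_l$. This is enough. It implies that $\|A\|\ge c\Lambda^{-4}$ when $j/\Lambda$ is close to $\hj$ and $\Lambda$ is large. There are at least $c\Lambda^3$ such solutions of \eqref{flow}, and each has weight $\prod_ld_{j_l}\ge c\Lambda^6$. Hence $\calM_\Lambda\ge c\Lambda^{3+6-8}$.

Let $f_j$ be the unit highest weight vector, and $\phi_j(g)=\langle f_j,\pi_j(g)f_j\rangle$. At each node the intertwiner is unique, and is proportional to the $U$-average of the product of the three vectors $f_j$ or their duals. This average has norm $d_a^{-1/2}$, where $d_a$ is the largest of the three dimensions. Consequently
\begin{equation}\label{stretched}
\|A\|=\prod_{a=1}^4d_a^{1/2}\ \Big|\int dg_2\,dg_3\,dg_4\ F\prod_{l=(a\to b)}\phi_{j_l}(g_a^{-1}g_b)\Big|,\qquad g_1=1.
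\end{equation}

\medskip\noindent\emph{Uniform control of the shells.} Apply Proposition \ref{prop:vertex} to the full vertex, with $I=\{1,2\}$, $T_I=\{12,13,24,15\}$ and $T_O=\{34,35,14,23\}$. On the links of spin zero we may replace $N_l$ by one. Taking the geometric mean over permutations of the nodes $1,\dots,4$, we find
\begin{equation}
\|A_{\mathbf n}\|\le C\Lambda^{-4}\prod_{l\ \mathrm{internal}}\nu_l(W_lN_l)^{1/2}\prod_{l\ \mathrm{external}}\nu_lW_l^{1/4}.
\end{equation}
The external factors decay exponentially as $n_l\to\pm\infty$. The internal ones decay exponentially as $n_l\to-\infty$, and grow linearly as $n_l\to+\infty$. Since $\eta_{ab}\le\eta_{a5}+\eta_{b5}$, the product is summable over the non-empty shells.

We may therefore compute the limit of $\Lambda^4$ times \eqref{stretched} with the six internal links restricted to finitely many shells, and remove this restriction afterwards. The domain of integration is then relatively compact, and \eqref{kernelbounds} gives $|\kappa_m|\le C(e^{-c(j-m)}+e^{-c(j+m)})$ on it.

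\medskip\noindent\emph{The Gaussian limit.} For $u\in U$, the binomial theorem gives
\[
\sum_me^{-c(j-m)}|\langle m|uf_j\rangle|^2=\big(1-(1-e^{-c})|u_{12}|^2\big)^{2j},
\]
and the same identity holds with $j+m$ and $u_{11}$. For $g=ua_\eta u'$, the off-diagonal entries of $g$ are both $O(|u_{12}|+|u'_{12}|)$ and $O(|u_{11}|+|u'_{11}|)$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{domination}
|\phi_j(g)|\le C\exp\big(-cj(|g_{12}|^2+|g_{21}|^2)\big)
\end{equation}
on our domain. Applied to the three links at the node $1$, this localizes $g_2,g_3,g_4$ near the diagonal matrices. We write
\begin{equation}
g_a=\begin{pmatrix}1&0\\ \Lambda^{-1/2}\zeta_a&1\end{pmatrix}\begin{pmatrix}1&\Lambda^{-1/2}\beta_a\\0&1\end{pmatrix}\begin{pmatrix}e^{\tau_a/2}&0\\0&e^{-\tau_a/2}\end{pmatrix},\qquad t_a=\mathrm{Re}\,\tau_a,\quad y_a=e^{-2t_a},
\end{equation}
with $\zeta_1=\beta_1=\tau_1=0$. The Haar measure of $g_a$ is a constant times $\Lambda^{-2}d^2\zeta_a\,d^2\beta_a\,d^2\tau_a$. Together with the prefactor in \eqref{stretched}, which is of order $\Lambda^2$, this produces the power $\Lambda^{-4}$. The bound \eqref{domination} justifies dominated convergence in the new variables.

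In the chart $z=(1,w)$, the representation space is $L^2(\mathbb C,d^2w/\pi)$, and $f_j=d_j^{1/2}(1+|w|^2)^{-j-1+i\gamma j}$. Rescale $w$ unitarily by $\Lambda^{-1/2}$. Apart from the phase $e^{ij_l(\mathrm{Im}\,\tau_a+\gamma t_a)}$, the function $\pi_{j_l}(g_a)f_{j_l}$ converges pointwise to
\begin{equation}
\varphi_{a,l}(w)=(2\hj_ly_a)^{1/2}\exp\Big(2i\hj_l\,\mathrm{Im}\big((1+i\gamma)\zeta_aw\big)-\hj_l(1-i\gamma)y_a|w+\beta_a|^2\Big).
\end{equation}
The limit has norm one, so the convergence also holds in $L^2$. The phases cancel in \eqref{stretched}, by \eqref{flow}. The integrand therefore tends to $F(t)\prod_{l=(a\to b)}\langle\varphi_{a,l},\varphi_{b,l}\rangle$, where $F(t)$ is the value of $F$ on four points with coordinates $t_a$ along a geodesic.

Introduce a variable $w_l$ for each of the six scalar products. At $\zeta=0$ the integrand is a decaying Gaussian in $(w,\beta_2,\beta_3,\beta_4)$. By Fourier inversion, the integrals over $\zeta_2,\zeta_3,\zeta_4$ impose
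\begin{equation}\label{linear}
\sum_{l\ \mathrm{in}}\hj_lw_l=\sum_{l\ \mathrm{out}}\hj_lw_l
\end{equation}
at the nodes $2,3,4$, and hence also at the node $1$. The solutions are parametrized by $w_{23},w_{13},w_{24}$.

At the node $a$, let $\hj',\hj''$ be the two smaller spins and $w',w''$ their variables. By \eqref{linear}, the variable $w^*_a$ of the largest spin is the weighted mean of $w'$ and $w''$. The Gaussian at this node is therefore
\begin{equation}
y_a^{3/2}\exp\Big(-2(\hj'+\hj'')y_a|w_a^*+\beta_a|^2-\lambda_aQ_a(w)\Big),\qquad Q_a=\frac{\hj'\hj''}{\hj'+\hj''}|w'-w''|^2.
\end{equation}
Here $\lambda_a=(1+i\gamma)y_a$ for $a=1,2$, and $\lambda_a=(1-i\gamma)y_a$ for $a=3,4$. The forms $Q_a$ are invariant under a common translation of the $w_l$. Integrating over this translation and over $\beta_2,\beta_3,\beta_4$ gives a constant times $\prod_ay_a^{-1}$. What remains is a Gaussian integral over $\mathbb C^2$.

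Both $Q_1+Q_2$ and $Q_3+Q_4$ equal the weighted sum of squared deviations of $w_{23},w_{13},w_{24}$ from their mean. Take this form as the scalar product on $\mathbb C^2$. Then $(Q_1,Q_2)$ and $(Q_3,Q_4)$ are two pairs of complementary orthogonal projectors of rank one. Since $Q_2\propto|w_{23}-w_{24}|^2$ and $Q_3\propto|w_{23}-w_{13}|^2$, the angle $\vartheta$ between their ranges is given by $\cos^2\vartheta=\hj_{13}\hj_{24}/(\hj_{12}\hj_{34})$. Thus
\begin{equation}
\mathcal D_\vartheta=\det\sum_a\lambda_aQ_a=\lambda_1\lambda_2+\lambda_3\lambda_4+\cos^2\vartheta\,(\lambda_1\lambda_3+\lambda_2\lambda_4)+\sin^2\vartheta\,(\lambda_1\lambda_4+\lambda_2\lambda_3).
\end{equation}
We conclude that $\Lambda^4\|A\|\to c(\hj)\,|\mathcal I(\vartheta)|$, with $c(\hj)>0$ and
\begin{equation}
\mathcal I(\vartheta)=\int_{\mathbb R^3}dt_2\,dt_3\,dt_4\ F(t)\ \frac{(y_1y_2y_3y_4)^{1/2}}{\mathcal D_\vartheta}.
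\end{equation}

\medskip\noindent\emph{Non-vanishing.} For Hermitian matrices $X>0$ and $X'$ one has $|\det(X+iX')|\ge\det X$. Hence $|\mathcal D_\vartheta|\ge y_1y_2+y_3y_4\ge2(y_1y_2y_3y_4)^{1/2}$. The function $F(t)$ is integrable, by \eqref{F} for a pairing that contains the two extreme points. So the restriction on the shells can indeed be removed, and $\mathcal I$ is continuous in $\vartheta$.

At $\vartheta=0$ the determinant factorizes as $(\lambda_1+\lambda_4)(\lambda_2+\lambda_3)$, which gives
\begin{equation}
\mathcal I(0)=\frac14\int F(t)\,h(t_4-t_1)\,h(t_3-t_2)\,d^3t,\qquad h(s)=\frac1{\cosh s+i\gamma\sinh s}.
\end{equation}
The function $F$ is symmetric, so we may average over the exchanges $t_1\leftrightarrow t_4$ and $t_2\leftrightarrow t_3$. This replaces each $h$ by its real part, which is positive. Therefore $\mathcal I(0)>0$. Finally, $\vartheta\to0$ when $\hj_{23}\to0$ at fixed $\hj_{13}$ and $\hj_{24}$, so $\mathcal I(\vartheta)\ne0$ for small $\hj_{23}>0$. This completes the proof of Theorem \ref{thm:melon}.

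\section{Conclusion}\label{sec:conclusion}

The Lorentzian EPRL model needs no regulator on a simplicial triangulation. Its bubbles, unlike those of the flat model, carry convergent sums. Divergences can appear only on foams with loops or multiple edges, and for the self-energy the divergence is linear. The lower bound comes from configurations in which all the triangles of spins are flat. These lie outside the non-degenerate sector analysed in \cite{Riello}, which accounts for the difference between the logarithm found there and the numerical results.

Two consequences follow. In the flat model, the divergence of the 1--5 move is the volume of the gauge orbit that translates the inner vertex \cite{FL,BD}. With the standard weights, no such infinite volume occurs in the EPRL model on any triangulation. Also, the bound $C^V$ shows that $\sum_\Gamma\lambda^{V}\calZ(\Gamma,\psi)$ converges for small $|\lambda|$ on any family of triangulations whose number grows at most exponentially with $V$.

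Some questions remain. We have not shown that the sum converges absolutely when there are faces of length three, and we do not expect the exponents of Theorem \ref{thm:finite} to be optimal. The lower bound in Theorem \ref{thm:melon} is proved only for vanishing external spins and $\rho_j=\gamma j$, and the upper bound leaves room for logarithms. Finally, group field theory generates all foams, simple or not. Its renormalization will require a classification of the divergent foams with multiple edges, for which Proposition \ref{prop:vertex} gives a starting point.

\appendix
\section*{Appendix: Two lemmas on angular momentum}

Let $\vec J$ be the angular momentum on $\calH_j$. For a unit vector $n$ and $R\ge1$, let $\Pi_R(n)$ be the spectral projector onto $|\vec J\cdot n|\ge j-R$.

\begin{lemma}\label{lem:average}
The average of $\Pi_R(n)$ over the sphere is at most $CR/d_j$. Its average over any great circle is at most $C(R/d_j)^{1/2}$.
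\end{lemma}

\begin{proof}
The first statement follows from Schur's lemma, since $\Pi_R(n)$ has rank at most $2R+2$. For the second, we may assume that $j>0$ and that the circle is the equator. We have
\[
\Pi_R(n)\le e\,\big(e^{-(j-\vec J\cdot n)/R}+e^{-(j+\vec J\cdot n)/R}\big).
\]
Averaging either term over the equator gives the diagonal part of $e^{-(j-J_x)/R}$ in the basis $|m\rangle$. This operator represents the matrix $\left(\begin{smallmatrix}1-q&q\\q&1-q\end{smallmatrix}\right)$, where $q=\frac12(1-e^{-1/R})$.

Its diagonal entry is the coefficient of $z_0^{j+m}z_1^{j-m}$ in $((1-q)z_0+qz_1)^{j+m}(qz_0+(1-q)z_1)^{j-m}$. This is the probability that two independent binomial variables, with $j+m$ and $j-m$ trials and success probability $q$, are equal. One of them has at least $j$ trials, and so takes no value with probability greater than $C(jq)^{-1/2}\le C'(R/d_j)^{1/2}$.
\end{proof}

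\begin{lemma}\label{lem:closure}
Fix $k\ge0$. There is $c>0$ with the following property. Given spins $j,j',j''$, put $\Delta=1+\min_\pm|j\pm j'\pm j''|$ and $s^2=d_{j''}\Delta/(d_jd_{j'})$. Let $P$ be the projector of $\calH_j\otimes\calH_{j'}$ onto the total spins within $k$ of $j''$. Let $n,n'$ make an angle $\alpha$, let $p\ge1$ be an integer, and let $R,R'\ge p$. If
\[
\sin^2\alpha+\frac R{d_j}+\frac{R'}{d_{j'}}\le c\,s^2,
\]
then $\|P\,(\Pi_R(n)\otimes\Pi_{R'}(n'))\|\le e^{-p}$.
\end{lemma}

\begin{proof}
We may assume that $P\ne0$, so that the triangle inequalities hold up to $k$. The hypothesis gives $\Delta\ge c^{-1}\max(d_j,d_{j'})/d_{j''}$, so $\Delta$ is large when $c$ is small. Consider the positive operator
\[
H=|\vec J\times\vec J'|^2=\vec J^{\,2}\vec J'^{\,2}-(\vec J\cdot\vec J')^2-\vec J\cdot\vec J'.
\]
On the subspace of total spin $i$, it equals $4\mathcal S^2+O(d_jd_{j'})$, where $\mathcal S$ is the area of the triangle with sides $\sqrt{j(j+1)}$, $\sqrt{j'(j'+1)}$ and $\sqrt{i(i+1)}$. For sides $a\ge a'\ge a''$, Heron's formula gives $16\mathcal S^2\ge aa'a''(a'+a''-a)$. As $\Delta$ is large, it follows that on the range of $P$
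\[
H\ge c_0\,d_jd_{j'}d_{j''}\Delta=c_0\,(d_jd_{j'}s)^2,
\]
with $c_0>0$ independent of $c$.

On the range of $\Pi_R(n)$, the components of $\vec J$ orthogonal to $n$ have norm $O(\sqrt{d_jR})$. Each component of $\vec J$ maps this range into that of $\Pi_{R+1}(n)$. Hence, on the range of $\Pi_R(n)\otimes\Pi_{R'}(n')$, each component of $\vec J\times\vec J'$ has norm at most
\[
Cd_jd_{j'}\big(\sin\alpha+\sqrt{R/d_j}+\sqrt{R'/d_{j'}}\big),
\]
and raises $R$ and $R'$ by at most one. In $2p$ steps, $R$ and $R'$ are at most tripled. Therefore
\[
\|H^p\,(\Pi_R(n)\otimes\Pi_{R'}(n'))\|\le\big(Cc\,(d_jd_{j'}s)^2\big)^p.
\]
Since $H$ commutes with $P$, the norm in the lemma is at most $(Cc/c_0)^p$, which is less than $e^{-p}$ for small $c$.
\end{proof}

\end{document}
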